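\documentclass{article}
\usepackage[a4paper,left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\X}{\mathfrak X}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\bE}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\sA}{\mathsf A}
\newcommand{\HH}{\mathrm H}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title{The exact number of punctures allowing compact components\\ of relative character varieties}
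\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every non-compact simple Lie group $G$ with a compact Cartan subgroup, we determine all $s$ for which a relative $G$-character variety of the $s$-punctured sphere, with strictly elliptic boundary monodromy, can have a compact component. For $\SO_0(p,q)$ with $p$ even and $4\leqslant p\leqslant q$, the condition is $s\leqslant\max\{4,\,2+q/(p-2)\}$. The case $p=2$, with no bound, is due to Y.~Feng and J.~Zhang. For $\Sp(p,q)$ only $s=3$ occurs, and for the non-Hermitian exceptional groups the largest $s$ is $3$, $4$, $6$, $8$ or $9$. The proof compares the Harder--Narasimhan filtration of a parabolic Higgs bundle with a grading forced by compactness.
\end{abstract}

{\small\noindent\textbf{Keywords.} Character varieties, Parabolic Higgs bundles, Variations of Hodge structure.

\noindent\textbf{2020 Mathematics Subject Classification.} 14M35, 14H60, 22E40}

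\tableofcontents

\section{Introduction}

Let $\Sigma_{0,s}$ be the sphere with $s\geqslant3$ punctures and let $G$ be a non-compact simple Lie group. For $h\in G^s$, the relative character variety $\X_h(\Sigma_{0,s},G)$ parametrizes the representations of $\pi_1(\Sigma_{0,s})$ whose monodromy at the $j$-th puncture is conjugate to $h_j$. Although $G$ is not compact, this space may have compact connected components.

The first examples, for $\mathrm{SL}(2,\mathbb R)$ and $s=4$, are due to R.~Benedetto and W.~M.~Goldman \cite{BG}. B.~Deroin and N.~Tholozan \cite{DT} found such components for $\mathrm{PSL}(2,\mathbb R)$ and every $s$, and G.~Mondello \cite{Mon} recovered them with parabolic Higgs bundles. N.~Tholozan and J.~Toulisse \cite{TT} treated $\mathrm{SU}(p,q)$, $\Sp(2n,\mathbb R)$ and $\SO^*(2n)$. The survey \cite{Gol} describes these developments.

Y.~Feng and J.~Zhang \cite{FZ} then proved that, for every $s\geqslant 3$, the group $\SO_0(2,q)$ has compact components which are totally non-hyperbolic, contain a dense representation, and admit equivariant holomorphic maps. More recently, C.~Wu \cite{Wu} showed that minimal energy local systems form compact components for $\mathrm U(p,q)$, and that in rank $r$ they have at most two Hodge steps once $s>5r^2-25$.

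All these groups are Hermitian. In this article we find the exact range of $s$ for $\SO_0(p,q)$ with $pq$ even, and in fact for every simple group of equal rank. An element of $G$ is \textbf{strictly elliptic} if it has exactly one fixed point in the symmetric space. The boundary monodromies in \cite{FZ} are of this kind. Such elements exist if and only if $G$ has a compact Cartan subgroup. For these groups define $s(G)$ as follows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
Lie algebra of $G$ & $s(G)$\\ \hline
Hermitian type & $\infty$\\
$\mathfrak{so}(p,q)$, $p\geqslant4$ even, with $q\geqslant p$ even or $q>p-2$ odd & $\max\{4,\ 2+\lfloor q/(p-2)\rfloor\}$\\
$\mathfrak{so}(p,q)$, $p\geqslant4$ even, with $q<p-2$ odd & $3$\\
$\mathfrak f_{4(4)}$, $\mathfrak e_{6(2)}$, $\mathfrak e_{7(-5)}$, $\mathfrak e_{8(-24)}$ & $4,\ 6,\ 8,\ 9$ respectively\\
$\mathfrak{sp}(p,q)$, $\mathfrak g_{2(2)}$, $\mathfrak f_{4(-20)}$, $\mathfrak e_{7(7)}$, $\mathfrak e_{8(8)}$ & $3$
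\end{tabular}
\end{center}

\begin{theorem}\label{thm:main}
Let $G$ be a connected non-compact simple Lie group with finite center and a compact Cartan subgroup $T$, and let $s\geqslant3$. There is a tuple $h$ of strictly elliptic elements such that $\X_h(\Sigma_{0,s},G)$ has a compact connected component if and only if $s\leqslant s(G)$.

In that case there is a non-empty open set $W\subset T^s$ such that, for every $h\in W$, the variety $\X_h(\Sigma_{0,s},G)$ has a compact component with the following properties:
\begin{itemize}
\item[(1)] For every $[\rho]$ in it and every simple closed curve $c$, the eigenvalues of $\Ad\rho(c)$ have modulus $1$;
\item[(2)] It contains a Zariski dense representation, whose image is dense in $G$ if $h_1$ has infinite order;
\item[(3)] If $G$ is not Hermitian and $s\geqslant4$, then for every $[\rho]$ in it and every identification of $\Sigma_{0,s}$ with a punctured Riemann sphere, there is a $\rho$-equivariant horizontal holomorphic map from $\widetilde{\Sigma_{0,s}}$ to a flag domain of $G$.
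\end{itemize}
\end{theorem}

For instance, $\SO_0(4,q)$ with $q\geqslant 4$ has compact components exactly when $s\leqslant 2+q/2$, while $\SO_0(2n,1)$ with $n\geqslant2$ has them only when $s=3$. The main content of the theorem is the exact cut-off. The Hermitian row and the case $s=3$ are included to make the table complete.

As in \cite{Mon,TT,FZ}, the result is deduced from a statement on the moduli space $\MM(h)$ of parabolic $G$-Higgs bundles. Its terminology is explained in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:higgs}
\begin{itemize}
\item[(1)] Suppose that $s\geqslant4$, that $h$ is generic of finite order, and that $\MM(h)$ has a compact component $C$. Then $s\leqslant s(G)$. If $G$ is not Hermitian, a dense subset of $C$ consists of systems of Hodge bundles.
\item[(2)] If $3\leqslant s\leqslant s(G)$, then $\MM(h)$ has a compact component for some regular $h$ of finite order.
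\end{itemize}
\end{theorem}

Obtaining compactness from nilpotent Higgs fields and the properness of the Hitchin map is the idea of \cite{TT}, also used in \cite{FZ}. The vanishing of a piece of the deformation complex, central below, goes back to Hitchin's study of local minima of the energy \cite{Hit} and is closely related to the minimal energy condition of \cite{Wu}. Here we derive such a vanishing from compactness alone, and then play it against stability to get sharp bounds.

We do not treat positive genus, or boundary monodromy which is not strictly elliptic. For Hermitian groups we do not revisit the holomorphic maps of \cite{TT,FZ}.

\paragraph{Structure of the article} Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:structure} we describe the general Higgs bundle in a compact component. The two parts of Theorem~\ref{thm:higgs} are proved in Sections~\ref{sec:bound} and~\ref{sec:exist}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:rep}.

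\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is as in Theorem~\ref{thm:main}, $H\supset T$ is a maximal compact subgroup, and $\g=\h\oplus\m$ is the \emph{complexified} Cartan decomposition. We put
\[S:=s-2.\]

\subsection{Character varieties}

Let $\Gamma=\langle c_1,\dots,c_s\mid c_1\cdots c_s=1\rangle$, and let $R\subset\Hom(\Gamma,G)\cong G^{s-1}$ be the open set where all $\rho(c_j)$ are strictly elliptic. The fixed point of $\rho(c_1)$ defines an equivariant map $R\to G/H$. Hence $G$ acts properly on $R$, and $R/G$ is locally compact and Hausdorff. The varieties $\X_h:=\X_h(\Sigma_{0,s},G)$ are the fibers of the continuous map $\pi$ which records the conjugacy classes of the $\rho(c_j)$. These classes are represented in $T$.

A finite covering of $G$ induces a finite covering of $R$, so the existence of compact components depends only on the Lie algebra. We may therefore take for $G$ any convenient linear group.

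A representation is Zariski dense if and only if it acts irreducibly on $\g$, and this is an open dense condition. At such a representation the product map from the $s$ conjugacy classes to $G$ is a submersion, so $\pi$ is open there.

\begin{lemma}\label{lem:open}
A compact component $C$ of $\X_h$ has an open neighborhood $\Omega\subset R/G$ which is a union of compact components of fibers of $\pi$.
\end{lemma}

\begin{proof}
Since $\X_h$ is locally connected, there is a relatively compact open set $\Omega_0$ with $\overline{\Omega_0}\cap\X_h=\Omega_0\cap\X_h=C$. The set $\pi(\partial\Omega_0)$ is compact and misses $h$. Take $\Omega=\Omega_0\setminus\pi^{-1}(\pi(\partial\Omega_0))$. It meets each fiber in a compact, relatively open set.
\end{proof}

We call $h\in T^s$ \textbf{regular} if no root takes the value $1$ on any $h_j$. We call it \textbf{generic} if moreover no representation of type $h$ lies in a proper parabolic subgroup of $G^\C$. Such a representation would give a relation $\prod_j\chi(w_jh_j)=1$, with $\chi$ in a fixed finite set of non-trivial characters and the $w_j$ in the Weyl group. Hence generic tuples of finite order are dense in $T^s$. For generic $h$ all centralizers are finite: otherwise one would contain a circle, and the representation would lie in a proper Levi subgroup.

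\subsection{Basic Lie theory}

Let $\Delta$ be the root system and $\mathfrak t$ the real span of the coroots. We identify $\mathfrak t$ with its dual so that long roots have squared length $2$.

Choose simple roots and let $\Pi$ be the set of non-compact ones. Define $\zeta\in\mathfrak t$ by $\alpha(\zeta)=1$ for $\alpha\in\Pi$ and $\alpha(\zeta)=0$ for the other simple roots. We call the eigenspace decomposition $\g=\bigoplus\g_k$ of $\ad\zeta$ a \textbf{Hodge grading}, and write $\Delta_k$ for the roots in $\g_k$. Its odd part is $\m$, and $\g_{-1}$ generates $\bigoplus_{k<0}\g_k$.

Let $\m^-$ and $\h^-$ be the odd and even parts of $\bigoplus_{k<0}\g_k$. The stabilizer of $\m^-$ in $H^\C$ is the parabolic subgroup $Q=G_0\exp(\h^-)$, where $G_0$ has Lie algebra $\g_0$.

By \cite{Kos}, $\g_{-1}$ is a sum of irreducible $G_0$-modules $V_i$, $i\in\Pi$, and $\g_{-2}$ is the sum of the modules $V_{ij}=[V_i,V_j]$, $i\leqslant j$, each irreducible or zero. We write $v_i$ and $v_{ij}$ for their dimensions.

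\subsection{Parabolic Higgs bundles}

Let $D=x_1+\dots+x_s\subset\C P^1$, and let $h\in T^s$ be regular of finite order. Parabolic bundles with rational weights are the same as bundles on an orbifold, that is, equivariant bundles on a finite Galois cover \cite{Bis}. Bundles, subbundles, degrees and slopes are always meant in this sense.

We write $|V|$ for the underlying bundle on $\C P^1$, with weights in $[0,1)$. Thus $\HH^i(V)=\HH^i(\C P^1,|V|)$, and $\deg V$ is $\deg|V|$ plus the sum of the weights. Let $\KK$ be the orbifold canonical bundle. If $V$ has no zero weight, then
\begin{equation}\label{eq:twist}
|V\otimes\KK|=|V|(S),\qquad |V^\vee|=|V|^\vee(-s).
\end{equation}
Let $V_{>t}$ be the step of the Harder--Narasimhan (HN) filtration with slopes $>t$. Morphisms preserve these steps. We use two elementary facts.
\begin{itemize}
\item[(E1)] Suppose $\HH^1(V)=0$, so that all summands of $|V|$ have degree $\geqslant-1$. Then every quotient $V'$ has $\HH^1(V')=0$ and slope $\geqslant-1$. Sections of $V(S)$ take arbitrary values at $S$ given points outside $D$, so their image in $\HH^0(V'(S))$ has dimension at least $S\rk V'$.
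\item[(E2)] If all HN slopes of $V$ are $<1$, non-zero sections of $V$ have no zero outside $D$. Hence $h^0(V)$ is at most the rank of the part of $V$ with slopes $\geqslant0$.
\end{itemize}

A parabolic $G$-Higgs bundle of type $h$ is a pair $(\bE,\Phi)$. Here $\bE$ is an $H^\C$-bundle with weight $\tau_j$ at $x_j$, where $h_j=\exp(2\pi\mathrm i\tau_j)$, and $\Phi\in\HH^0(\bE(\m)\otimes\KK)$. When $\bE$ is fixed, we denote a module and its associated bundle by the same letter. By regularity, $\m$ and the $\g_k$ with $k\neq0$ have no zero weight.

For $0\neq\lambda\in\mathfrak t$, let $\g_{\lambda\leqslant c}$ be the sum of the eigenspaces of $\ad\lambda$ with eigenvalue $\leqslant c$. The pair is \textbf{stable} if $\int_{\mathbb R}\deg\g_{\lambda\leqslant c}\,\mathrm dc<0$ for every such $\lambda$ and every reduction of $\bE$ to the stabilizer of this filtration for which $\Phi$ lies in $\g_{\lambda\leqslant0}$. It is a \textbf{system of Hodge bundles} if, for some Hodge grading, $\bE$ reduces to $G_0$ and $\Phi$ lies in $\g_{-1}$.

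The following facts are standard. See \cite{BGM,GW,ALS} for (1), \cite{Hit87,Sim} and \cite[Section 3]{FZ} for (2), and \cite{BR,GGM} for (3).

\begin{proposition}\label{prop:standard}
Let $\MM(h)$ be the moduli space of polystable pairs of type $h$.
\begin{itemize}
\item[(1)] $\MM(h)$ is homeomorphic to $\X_h$.
\item[(2)] The Hitchin map $(\tr(\ad\Phi)^k)_{k\leqslant\dim\g}$ is proper. Since $\Phi$ can be rescaled, a component is therefore compact if and only if all its Higgs fields are nilpotent.
\item[(3)] Stability is open, and deformations are governed by the complex $\h\xrightarrow{\ad\Phi}\m\otimes\KK$. For generic $h$ all points are stable, this complex has $\mathbb H^0=\mathbb H^2=0$, and $\MM(h)$ is a complex orbifold whose charts are the Kuranishi families.
\end{itemize}
\end{proposition}

\section{Higgs bundles in a compact component}\label{sec:structure}

\begin{proposition}\label{prop:structure}
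Let $S\geqslant2$, let $h$ be generic of finite order, and let $C\subset\MM(h)$ be a compact component. For $(\bE,\Phi)$ in a dense subset of $C$ there are a Hodge grading and a reduction of $\bE$ to $G_0$ such that:
\begin{itemize}
\item[(1)] $\Phi$ takes values in $\m^-$;
\item[(2)] $\HH^1(\g_k)=0$ for all $k<0$;
\item[(3)] the map $\delta=[\Phi_{-1},\cdot\,]\colon\HH^0(\g_{-1})\to\HH^0(\g_{-2}(S))$ is surjective, where $\Phi_{-1}$ is the component of $\Phi$ in $\g_{-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a Lagrangian subbundle.} Let $(\bE,\Phi)\in C$ and $\Phi'\in\HH^0(\m(S))$. For small $z$, the pair $(\bE,\Phi+z\Phi')$ lies in $C$, so $\Phi+z\Phi'$ is nilpotent. Hence $\Phi'$ is nilpotent.

Let $P\subset\m$ be the subbundle generated by these sections. Its general fiber consists of nilpotent elements, so $P$ is isotropic for the Killing form. By \eqref{eq:twist}, this form is a perfect pairing on $|\m|(S)$ with values in $\OO(S-2)$. Now $|P|(S)$ is the sum of the summands of degree $\geqslant0$, so its orthogonal is the sum of those of degree $\geqslant S-1$. Thus $P^\perp\subset P\subset P^\perp$, and
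\begin{equation}\label{eq:gap}
P=P^\perp,\qquad |P|\text{ has summands of degree}\geqslant-1,\qquad |\m/P|\text{ has summands of degree}\leqslant-1-S.
\end{equation}
In particular $\HH^0(\m)=\HH^0(P)$.

\emph{Step 2: deformation.} Over a dense open subset of a Kuranishi family, the bundles $P$ form a subbundle of the family. Take $(\bE,\Phi)$ in this subset. The first order deformations of $\bE$ occurring in the family form the kernel $\Lambda$ of $\ad\Phi\colon\HH^1(\h)\to\HH^1(\m\otimes\KK)$. By Serre duality, the annihilator of $\Lambda$ in $\HH^0(\h\otimes\KK)$ is $[\Phi,\HH^0(\m)]$.

Since $P$ deforms, $\Lambda$ maps to zero in $\HH^1(\Hom(P,\m/P))$. Dually, the bracket maps $\HH^0(P\otimes P\otimes\KK)$ into $[\Phi,\HH^0(\m)]$. The bundle $|P|\otimes|P|(S)$ is globally generated because $S\geqslant2$. So $[P,P]=[P,\HH^0(\m)]$ at a general point.

It follows that $[[P,P],P]$ is generically spanned by the image of $\HH^0(\m)\otimes|P|\otimes|P|$, whose summands have degree $\geqslant-2$. By \eqref{eq:gap} this bundle has no non-zero map to $|\m/P|$. Hence $[[P,P],P]\subset P$.

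\emph{Step 3: the grading.} At a general point, $\mathfrak u=P\oplus[P,P]$ is a subalgebra on which the Killing form of $\g$ vanishes. It is solvable by Cartan's criterion and is generated by nilpotent elements, so all its elements are nilpotent.

By Borel--Tits \cite{BT}, $\mathfrak u$ lies in the nilradical of a canonical parabolic subalgebra, which is thus stable under the Cartan involution. That involution is inner. So the parabolic contains a Cartan subalgebra of $\h$, and a Borel subalgebra containing this Cartan subalgebra. The nilradical $\mathfrak n$ of the Borel subalgebra contains $\mathfrak u$. As $\mathfrak n\cap\m$ is isotropic and $P$ is Lagrangian, $P=\mathfrak n\cap\m$. In other words, the general fiber of $P$ is conjugate to $\m^-$ for a Hodge grading.

The orbits $H^\C/Q$ of such subspaces are closed and finite in number. Hence $P$ defines a reduction of $\bE$ to $Q$, and this reduction extends to the family. So $\Lambda$ maps to zero in $\HH^1(\h/\operatorname{Lie}Q)$. Dually,
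\begin{equation}\label{eq:onto}
\HH^0(\h^-(S))\subset[\Phi,\HH^0(\m^-)].
\end{equation}

\emph{Step 4: splitting.} By Step 2, $\h^-=[\m^-,\m^-]$ is generically spanned by the image of $\HH^0(\m)\otimes|\m^-|$. Therefore $\HH^1(\h^-)=0$. The central section $\zeta$ of $\operatorname{Lie}Q/\h^-$ then lifts to a section of $\operatorname{Lie}Q$. This lift is fiberwise conjugate to $\zeta$, so it reduces $\bE$ to $G_0$.

Each $\g_k$ with $k<0$ is now a direct summand of $\m^-$ or $\h^-$, which gives (2). The component of degree $-2$ of \eqref{eq:onto} gives (3).
\end{proof}

\section{Bounding the number of punctures}\label{sec:bound}

In this section $S\geqslant2$, $G$ is not Hermitian, and $(\bE,\Phi)$ is as in Proposition~\ref{prop:structure}. Stability and property (3) are open conditions on $\Phi\in\HH^0(\m^-(S))$, so we may assume that $\Phi_{-1}$ is a general section of $\g_{-1}(S)$. Put $\sA=\HH^0(\g_{-1})$.

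\subsection{Two general inequalities}

Let $d\in\mathfrak t$ be the HN type of the $G_0$-bundle $\bE$. The HN slopes of $\g_k$ are the numbers $\alpha(d)$, $\alpha\in\Delta_k$. By (E1), $\alpha(d)\leqslant1$ whenever $\alpha(\zeta)>0$.

\begin{lemma}\label{lem:cone}
If $0\neq\lambda\in\mathfrak t$ and $\langle\lambda,\alpha\rangle\geqslant0$ for all $\alpha\in\Delta_1$, then $\langle\lambda,d\rangle>0$.
\end{lemma}

\begin{proof}
Such $\lambda$ satisfy $\langle\lambda,\zeta\rangle>0$. So they form a convex set, which is invariant under the Weyl group $W_0$ of $G_0$. Replace $\lambda$ by the element of $W_0\lambda$ minimizing $\langle\lambda,d\rangle$, and then average over the stabilizer of $d$. Now $\beta(d)\geqslant0$ implies $\beta(\lambda)\leqslant0$ for $\beta\in\Delta_0$. Thus the HN reduction of $\bE$ preserves the filtration $\g_{\lambda\leqslant c}$, and $\Phi$ lies in $\g_{\lambda\leqslant0}$. Stability gives $\sum_{\beta\in\Delta}\beta(\lambda)\beta(d)>0$.
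\end{proof}

Put $a_i=h^0(V_i)/v_i$ and $\kappa_i=v_i-2v_{ii}-\sum_{j\neq i}v_{ij}$.

\begin{lemma}\label{lem:dim}
We have
\begin{gather}
2v_{ii}<v_i,\qquad v_{ij}<\max\{v_i,v_j\}\quad(i\neq j),\label{eq:pair}\\
\textstyle\sum_i\kappa_ia_i\geqslant\dim\g_2.\label{eq:kappa}
\end{gather}
\end{lemma}

\begin{proof}
Suppose $V_{ij}\neq0$. Take orthonormal root vectors $e_\alpha\in V_i$ and $e_\beta\in V_j$, and give the pair $(\alpha,\beta)$ the mass $\|[e_\alpha,e_\beta]\|^2$. By Schur's lemma, $\alpha$, $\beta$ and $\alpha+\beta$ are then equidistributed among the roots of $V_i$, $V_j$ and $V_{ij}$.

The parabolic weight of $\alpha$ at a puncture is the fractional part of $\alpha(\tau)$ for some $\tau\in\mathfrak t$, so it is subadditive in $\alpha$. Slopes are additive. Averaging and using Riemann--Roch, we get $\chi(|V_{ij}|)/v_{ij}\geqslant a_i+a_j-1$, hence
\[h^0(V_{ij}(S))\geqslant v_{ij}(S-1+a_i+a_j).\]
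The $V_{ij}$-component of $\delta$ is a surjection from $\HH^0(V_i+V_j)$, which gives \eqref{eq:pair}. Summing over all pairs gives \eqref{eq:kappa}.
\end{proof}

\subsection{The classical groups}

Let $G$ be $\SO_0(p,q)$ or $\Sp(p,q)$, and let $E$ be the bundle of the standard representation, with its bilinear form. The element $\exp(\pi\mathrm i\zeta)$ induces the Cartan involution, so it has eigenvalues $\pm1$. Hence $\zeta$ has integral eigenvalues, and
\[E=\bigoplus_{i=-m}^mE^i,\qquad E^{-i}=(E^i)^\vee,\qquad r_i:=\rk E^i>0.\]
The odd and even parts of $E$ are the two standard summands for $H^\C$. By stability, a non-zero isotropic $\Phi$-invariant subbundle compatible with these two summands has negative degree. The subbundles to which we apply this are invariant under the whole Higgs field, and from now on we write $\Phi$ for $\Phi_{-1}$.

The bundle $\g_{-2}$ is the sum of the pairings $E^{i+2}\times E^{-i}\to\OO$ for $i\geqslant0$, and of the forms on $E^1$. These forms are skew for $\SO$ and symmetric for $\Sp$. In these terms
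\begin{equation}\label{eq:delta}
\delta\varphi(u,u')=\langle\Phi u,\varphi u'\rangle-\langle\varphi u,\Phi u'\rangle,\qquad\varphi\in\sA.
\end{equation}
Let $\sA_0\subset\sA$ consist of the $\varphi$ for which $\delta\varphi$ is a form on $E^1$ only. Such a $\varphi$ commutes with $\Phi$ on $E^i$ for $i\geqslant2$. The forms $\delta\varphi$, $\varphi\in\sA_0$, span all forms on a general fiber of $E^1$. So \eqref{eq:delta} gives:
\begin{itemize}
\item[($*$)] If $\sA_0$ kills a subsheaf $Z\subset E^j$ with $j\geqslant1$, it kills $\Phi^{j-1}Z\subset E^1$. A subsheaf of $E^1$ killed by $\sA_0$ has rank $\leqslant1$ for $\SO$, and is zero for $\Sp$.
\end{itemize}

By stability, all HN slopes of $E^m$ are positive. Applying (E1) to $\Hom(E^m,E^j)$ for $|j|<m$ and using duality, we see that all HN slopes of $E$ lie in $[-1,1]$.

For $t\geqslant0$ put $U^i=(E^i)_{>t}$ and $n_i=n_i(t)=\rk U^i$. Elements of $\sA$ map $U^i$ to $U^{i-1}$, and $h^0(\Hom(U^i,U^{i-1}))\leqslant n_in_{i-1}$ by (E2). Restrict $\delta\varphi$ to $U^1\times U^1$ and to $U^{i+2}\times U^{-i}$. By \eqref{eq:delta} and (E1),
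\begin{gather}
n_1n_0\geqslant S\,n_1(n_1\mp1)/2\qquad(-\text{ for }\SO,\ +\text{ for }\Sp),\label{eq:middle}\\
n_{i+2}n_{i+1}+n_{-i}n_{-i-1}\geqslant S\,n_{i+2}n_{-i}\qquad(i\geqslant0).\label{eq:outer}
\end{gather}
Taking $i=j-2$ in \eqref{eq:outer}, we obtain for $j\geqslant2$:
\begin{equation}\label{eq:step}
n_j>n_{1-j}\ \text{ and }\ n_{j-1}\leqslant n_{2-j}\quad\Longrightarrow\quad n_{j-1}=n_{2-j}=0.
\end{equation}
Finally, $(E^{1-m})_{>0}\oplus E^{-m}$ is isotropic and invariant, of degree $\int_0^\infty(n_{1-m}-n_m)\,\mathrm dt$. Hence
\begin{equation}\label{eq:top}
n_m(t)>n_{1-m}(t)\quad\text{for some }t\geqslant0.
\end{equation}

\begin{proposition}\label{prop:sp}
The group $G$ is not $\Sp(p,q)$.
\end{proposition}

\begin{proof}
By \eqref{eq:top} there is a least $j\geqslant1$ such that $n_j>n_{1-j}$ for some $t$. By \eqref{eq:middle}, $j\geqslant2$. Then \eqref{eq:step} gives $n_{j-1}=0$, so $\sA$ kills $U^j\neq0$. For general $\Phi$ we have $\Phi^{j-1}U^j\neq0$, contradicting ($*$).
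\end{proof}

\begin{proposition}\label{prop:depth}
If $G=\SO_0(p,q)$, then $m=1$.
\end{proposition}

\begin{proof}
Suppose $m\geqslant2$. Inequalities \eqref{eq:pair} read $r_1-1<r_0$ and $r_i>\min\{r_{i-1},r_{i+1}\}$ for $0<i<m$. (If $r_0=2$, use the orthogonal group of $E^0$ when applying Schur's lemma in Lemma~\ref{lem:dim}.) So $r_0\geqslant r_1>r_2>\dots>r_m$, and the general map $\Phi\colon E^i\to E^{i-1}(S)$ is injective for $i\geqslant1$.

Let $j\geqslant2$ be least such that $n_j>n_{1-j}$ for some $t$, and fix this $t$. We first show that
\begin{equation}\label{eq:isolated}
n_{j-1}=n_{j-2}=0.
\end{equation}

\emph{The case $j\geqslant3$.} By \eqref{eq:step}, $n_{j-1}=n_{2-j}=0$, so $\sA$ kills $U^j$ and $U^{3-j}$. Suppose $\delta\varphi$ is a pairing of $E^{j-1}$ with $E^{3-j}$ only. Then $\varphi$ commutes with $\Phi$ on $E^j$ and hence kills $\Phi U^j\neq0$. So $\delta\varphi$ vanishes on $\Phi U^j\times U^{3-j}$. As $\delta$ is surjective, $n_{3-j}=0$.

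If $j\geqslant4$, minimality of $j$ gives $n_{j-2}\leqslant n_{3-j}=0$. If $j=3$, then $n_0=0$, so $\sA_0$ kills $U^1+\Phi^2U^3$. For general $\Phi$ this has rank $\geqslant2$ unless $n_1=0$. So $n_1=0$ by ($*$).

\emph{The case $j=2$.} Put $e=n_2n_1+n_0n_{-1}-Sn_2n_0$. We have $n_{-1}\leqslant n_2-1$, and $n_1\leqslant n_0+1$ by \eqref{eq:middle}. With \eqref{eq:outer} this gives $0\leqslant e\leqslant n_2-n_0$. For $\varphi\in\sA_0$ the form $\delta\varphi$ vanishes on $U^2\times U^0$. So the count which proved \eqref{eq:outer} shows that the restrictions of $\sA_0$ to $U^2$ form a space of dimension $\leqslant e$.

Suppose $n_1\geqslant1$. For general $\Phi$, the sheaf $Y=U^1+\Phi U^2$ has rank $n_2+k$ with $k=\min\{n_1,r_1-n_2\}\geqslant1$. An element of $\sA_0$ killing $U^2$ also kills $\Phi U^2$. By (E2), its restriction to $U^1$ is determined by its value at a general point $x$, which lies in $\Hom(U^1_x/(U^1_x\cap\Phi U^2_x),U^0_x)$. That space has dimension $kn_0$. So a subspace of $\sA_0$ of codimension $\leqslant e+kn_0$ kills $Y$. Restricting $\delta\varphi$ to $Y\times Y$ and using (E1), we get
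\[(n_2+k)k\leqslant S\binom{n_2+k}2\leqslant e+kn_0\leqslant n_2+(k-1)n_0\leqslant kn_2,\]
which is absurd. Thus $n_1=0$, and then $e\geqslant0$ forces $n_0=0$. This proves \eqref{eq:isolated}.

\emph{Conclusion.} The bundles $\Hom(U^j,E^{j-1})$ and $\Hom(U^j,E^{j-2})$ have $\HH^0=0$ by \eqref{eq:isolated} and $\HH^1=0$ by (E1). So their underlying bundles are sums of copies of $\OO(-1)$. Write
\[\Phi|_{U^j}=\sum_{a=1}^Sf_a\Phi_a,\qquad \Phi_a\in\HH^0(\Hom(U^j,E^{j-1})(1)),\]
where $(f_a)$ is a basis of $\HH^0(\OO(S-1))$.

Every $\varphi\in\sA_0$ kills $U^j$, hence $\Phi U^j$, so $\sum f_a\,\varphi\Phi_a=0$. The $\varphi\Phi_a$ are sections of a trivial bundle, so they all vanish. Thus $\sA_0$ kills $Z=\Phi_1U^j+\Phi_2U^j$. For general $\Phi$ this has rank $\geqslant2$, because $r_{j-1}\geqslant2$. The same is then true of $\Phi^{j-2}Z$, contradicting ($*$).
\end{proof}

Write $A=E^1$, $V=E^0$ and $r=\rk A$. Then $\{p,q\}=\{2r,\rk V\}$, and $r\geqslant2$ because $G$ is not Hermitian.

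\begin{proposition}\label{prop:so}
We have $\rk V\geqslant2(r-1)$. If $S\geqslant3$, then $\rk V\geqslant2S(r-1)$.
\end{proposition}

\begin{proof}
Since $V_{>0}$ is isotropic, $\rk V\geqslant2\rk V_{>0}$. The first claim is therefore \eqref{eq:middle} at $t=0$.

Let $S\geqslant3$. The bundle $\Lambda^2A^\vee$ has negative slopes and $\HH^1=0$, so its Euler characteristic is zero. A step $A'$ of the HN filtration of $A$ induces a filtration of $\Lambda^2A^\vee$ whose graded pieces have no sections. These pieces must then all have Euler characteristic zero. Hence
\begin{equation}\label{eq:acyclic}
\HH^1(\Lambda^2(A/A')^\vee)=\HH^1((A/A')^\vee\otimes A'^\vee)=0.
\end{equation}

We construct by induction HN steps $A_k\subset A$ of rank $k$, for $0\leqslant k\leqslant r-1$, such that
\begin{equation}\label{eq:triangular}
\delta\varphi|_{A_k\times A_k}=0\quad\Longrightarrow\quad\varphi(A_k)=0.
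\end{equation}
Given $A_k$, put $B=A/A_k$ and $V'=(\Phi A_k)^\perp\subset V$. The subbundle $V'_{>0}\oplus B^\vee$ is isotropic and invariant, so $\deg V'_{>0}<\deg B$. Hence there is $t\geqslant0$ with $n:=\rk B_{>t}>n':=\rk V'_{>t}$.

If $\delta\varphi$ is a section of $\Lambda^2B^\vee(S)$, then $\varphi(A_k)=0$ by \eqref{eq:triangular}, and $\varphi(A)\subset V'$ by \eqref{eq:delta}. So $\varphi$ induces a map $B_{>t}\to V'_{>t}$, which determines $\delta\varphi$ on $B_{>t}$. By \eqref{eq:acyclic}, (E1) and (E2),
\[S\binom n2\leqslant nn'\leqslant n(n-1).\]
As $S\geqslant3$, this forces $n=1$ and $n'=0$. Let $A_{k+1}$ be the preimage of the line $B_{>t}$. Then $\Hom(A_{k+1}/A_k,V')$ has no sections. If $\delta\varphi$ vanishes on $A_{k+1}\times A_{k+1}$, then $\varphi$ kills $A_k$ and maps $A_{k+1}$ to $V'$, so it kills $A_{k+1}$. This completes the induction.

Let $L=A/A_{r-1}$. By \eqref{eq:acyclic}, the sections of $\Lambda^2A^\vee(S)$ vanishing on $A_{r-1}\times A_{r-1}$ form a space of dimension $S(r-1)$. By \eqref{eq:triangular} they come from maps $L\to V$. Since $\deg L>0$, these maps land in $V_{>0}$, and (E2) gives $\rk V_{>0}\geqslant S(r-1)$.
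\end{proof}

If $q$ is odd then $2r=p$, and Proposition~\ref{prop:so} says exactly that $s\leqslant s(G)$. If $4\leqslant p\leqslant q$ are both even, the other possibility $2r=q$ gives $S\leqslant2$, so again $s\leqslant s(G)$.

\subsection{The exceptional groups}

We number the Dynkin diagrams as in Bourbaki. In type $E$ the branch node is $4$ and the long arm is $5,6,\dots$

\begin{lemma}\label{lem:onenode}
If $\g$ is exceptional, then $\Pi$ has one element.
\end{lemma}

\begin{proof}
Suppose $|\Pi|\geqslant2$. By \eqref{eq:kappa} some $\kappa_i$ is positive. Adjacent nodes have $v_{ij}=v_iv_j$, so by \eqref{eq:pair} no two nodes of $\Pi$ are adjacent. This excludes $G_2$. For $F_4$, the sets $\{1,3\}$, $\{2,4\}$, $\{1,4\}$ give $(\kappa_i)=(0,-4)$, $(0,-2)$, $(1,-2)$.

In type $E$, suppose $i,j\in\Pi$ are attached to the same component $M$ of the complement of $\Pi$. Then $(v_i,v_j,v_{ij})=(xR_i,yR_j,zR_iR_j)$, where $x,y,z$ are dimensions of $M$-modules and $R_i$, $R_j$ are the contributions of the other components. Condition \eqref{eq:pair} says that $zR_j<x$ or $zR_i<y$. There are four configurations.

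\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cl|c|l}
& $M$ and points of attachment & $(x,y,z)$ & condition\\ \hline
(a) & $A_k$, opposite ends & $(k+1,k+1,1)$ & $\min\{R_i,R_j\}\leqslant k$\\
(b) & $A_k$, $k\geqslant2$, the same end & $(k+1,k+1,\binom{k+1}2)$ & impossible\\
(c) & $A_k$, first and $l$-th node, $1<l<k$ & $(k+1,\binom{k+1}l,\binom{k+1}{l+1})$ & $R_i(k+1-l)\leqslant l$\\
(d) & $D_k$, $4\leqslant k\leqslant6$, spinor and vector node & $(2^{k-1},2k,2^{k-1})$ & impossible
\end{tabular}
\end{center}

If $2,3,4,5\notin\Pi$, then (d) leaves only $\{6,8\}$ in $E_8$, where $(\kappa_i)=(-4,-14)$. If two of $2,3,5$ lie in $\Pi$, then all three do by (b), and the pair $\{3,5\}$ violates (a).

So exactly one $j\in\{2,3,4,5\}$ lies in $\Pi$. Every other $i\in\Pi$ has $v_{ii'}\geqslant v_i$, where $i'$ is the next node of $\Pi$ in the direction of $j$. Thus only $\kappa_j$ can be positive.

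Suppose $j\in\{4,5\}$. Let $c-1\geqslant1$ be the number of nodes of the long arm after $j$ and before the next node $i\in\Pi$. Put $c'=R_i$, or $c'=0$ if there is no such $i$. Then
\[\frac{\kappa_j}{v_j}=\epsilon\Big(1-\frac{c-1}2\Big)-\frac{c'}c,\]
where $\epsilon=1$ if $1\notin\Pi$, and otherwise $\epsilon=\frac12$ for $j=4$ and $\epsilon=\frac13$ for $j=5$. This is positive only if $c=2$ and $c'=0$, which leaves $\{1,5\}$ in $E_6$.

Suppose $j\in\{2,3\}$. Then (c) leaves $\{1,2,6\}$, $\{3,6\}$ in $E_6$, then $\{2,7\}$, $\{3,7\}$ in $E_7$, and $\{2,8\}$, $\{3,8\}$ in $E_8$. The values of $\kappa_j$ are $-2,\,2,\,3,\,0,\,0,\,-12$.

Up to symmetry, there remain $\{1,4\}$ in $F_4$, $\{3,6\}$ in $E_6$ and $\{2,7\}$ in $E_7$. Each has one node $j$ with $\kappa_j>0$, and
\[(\kappa_j,\dim\g_2)=(1,5),\ (2,9),\ (3,16).\]
Let $i$ be the other node, and let $d_i,d_j\leqslant1$ be the slopes of $V_i^\vee,V_j^\vee$. The highest root has coefficient $2$ at $j$ and $b\leqslant2$ at $i$. Lemma~\ref{lem:cone}, applied to the roots of the top graded piece, gives $2d_j+bd_i>0$. So $a_j\leqslant1-d_j<2$, contradicting \eqref{eq:kappa}.
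\end{proof}

Among the gradings by one node with $\g_2\neq0$, the condition $2\dim\g_2<\dim\g_1$ of \eqref{eq:pair} leaves the following. All of them have $\g_3=0$.

\begin{center}
\begin{tabular}{c|ccccccccc}
real form & $\g_{2(2)}$ & $\mathfrak f_{4(4)}$ & $\mathfrak e_{6(2)}$ & $\mathfrak e_{7(-5)}$ & $\mathfrak e_{8(-24)}$ & $\mathfrak e_{6(2)}$ & $\mathfrak e_{7(-5)}$ & $\mathfrak e_{7(7)}$ & $\mathfrak e_{8(8)}$\\ \hline
$\dim\g_1$ & 4 & 14 & 20 & 32 & 56 & 20 & 32 & 35 & 64\\
$\dim\g_2$ & 1 & 1 & 1 & 1 & 1 & 5 & 10 & 7 & 14
\end{tabular}
\end{center}

In particular $\mathfrak f_{4(-20)}$ does not occur.

\begin{proposition}\label{prop:exc}
If $\g$ is exceptional, then $s\leqslant s(G)$.
\end{proposition}

\begin{proof}
Let $N=\{\alpha\in\Delta_1\mid\alpha(d)\leqslant0\}$. By Lemma~\ref{lem:cone}, $\gamma(d)>0$ for $\gamma\in\Delta_2$. So no two elements of $N$ sum to a root. Moreover each $\alpha\in\Delta_1$ has the form $\gamma-\beta$ with $\gamma\in\Delta_2$ and $\beta\in\Delta_1$, so $\alpha(d)>-1$. Now (E2) and the surjectivity of $\delta$ give
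\begin{equation}\label{eq:N}
S\dim\g_2\leqslant|N|.
\end{equation}
This settles the gradings $(20,5)$ and $(32,10)$, where $S\leqslant4$ and $S\leqslant3$.

\emph{The case $\Delta_2=\{\gamma\}$.} For $\alpha,\eta\in\Delta_1$ we have $\langle\alpha,\eta\rangle\geqslant0$ unless $\eta=\gamma-\alpha$, and $\langle\alpha,\gamma-\alpha\rangle=1-|\alpha|^2$. So Lemma~\ref{lem:cone} applies to $\lambda=\alpha$ when $\alpha$ is short. It also applies to $\lambda=\alpha+\beta$ when $\alpha,\beta\in\Delta_1$ are long and $\langle\alpha,\beta\rangle\leqslant0$.

Hence $N\cup\{\gamma\}$ consists of long roots with mutual products $1$, and these span a system of type $A_{|N|+1}$. The largest systems of type $A$ formed by long roots in $G_2,F_4,E_6,E_7,E_8$ are $A_2,A_3,A_5,A_7,A_8$. By \eqref{eq:N}, $S\leqslant1,2,4,6,7$ respectively.

\emph{The case $\mathfrak e_{7(7)}$.} Here $\Delta_1$ is the set of triples in $\{1,\dots,7\}$, with $\langle\alpha,\beta\rangle=|\alpha\cap\beta|-1$. So $N$ is an intersecting family, and $|N|\geqslant14$ by \eqref{eq:N}. By the Hilton--Milner theorem \cite{HM}, an intersecting family of more than $13$ such triples has a common point. Thus $N$ contains at least $14$ of the $15$ triples through that point, and three of them partition the other six points. Their sum $\lambda$ has product $0$ or $2$ with every root of $\Delta_1$, while $\langle\lambda,d\rangle\leqslant0$. This contradicts Lemma~\ref{lem:cone}.

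\emph{The case $\mathfrak e_{8(8)}$.} Here $\Delta_1$ is the group of even words in $\mathbb F_2^7$, and two roots sum to a root when the words differ in six places. The seven words of weight six sum to zero, so this graph contains a $7$-cycle. Each translate of the cycle meets $N$ in at most three points. Hence $|N|\leqslant64\cdot3/7<28$, contradicting \eqref{eq:N}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:higgs}(1)}

There is nothing to prove for Hermitian $G$. Otherwise the bound follows from Propositions~\ref{prop:sp}, \ref{prop:so} and \ref{prop:exc}. We have also shown that the grading of Proposition~\ref{prop:structure} has $\g_3=0$. So $\m^-=\g_{-1}$, and the pairs in that proposition are systems of Hodge bundles.\qed

\section{Compact components in \texorpdfstring{$\MM(h)$}{M(h)}}\label{sec:exist}

\subsection{A compactness criterion}

Give $\g$ the Hermitian product defined by its compact real form, and define $e^*$ by $\ad e^*=(\ad e)^*$. The stability argument below is a Kempf--Ness computation \cite{KN}.

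\begin{proposition}\label{prop:criterion}
Let $S\geqslant1$, and take a Hodge grading with $|\Pi|=1$ and $\g_3=0$. Let $e_1,\dots,e_S\in\g_1$ be not all zero, and put $\mu=\sum_a[e_a,e_a^*]$. Suppose that $\ad\mu\geqslant0$ on $\g_2$, and that $\ad\mu$ has exactly $S\dim\g_2$ negative eigenvalues on $\g_1$. Then $\MM(h)$ has a compact component for some generic $h$ of finite order.
\end{proposition}

\begin{proof}
\emph{The Higgs bundle.} Choose small general self-adjoint elements $\tau_2,\dots,\tau_s\in\g_0$ which are negative definite on $\g_1\oplus\g_2$, and put $\tau_1=\mu-\sum_{j\geqslant2}\tau_j$. Then all $\tau_j$ are regular. The element $\tau_1$ is positive definite on $\g_2$. On $\g_1$ it has $\nu=S\dim\g_2$ negative eigenvalues and the others are positive.

The elements $\tau_2,\tau_3$ generate an algebra containing $[\g_0,\g_0]$, and $\g_{\pm1}$ are irreducible. So the $\tau_j$, $e_a$ and $e_a^*$ generate $\g$.

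Let $\bE$ be the trivial bundle with weight $\varepsilon\tau_j$ at $x_j$, for small $\varepsilon>0$. Put $\Phi=\sum_ae_a^*\,\omega_a$, where $\omega_1,\dots,\omega_S$ is a basis of the $1$-forms with at most simple poles at $x_2,\dots,x_s$. The signs of the weights give
\begin{equation}\label{eq:split}
|\g_{-1}|\cong\OO^{\nu}\oplus\OO(-x_1)^{\dim\g_1-\nu},\qquad|\g_{-2}|\cong\OO(-x_1)^{\dim\g_2},
\end{equation}
and $\Phi\in\HH^0(\g_{-1}(S))$.

\emph{Stability.} We show that every proper non-zero $\ad\Phi$-invariant subbundle of $\g$ has negative degree. A non-constant subbundle of the trivial bundle has ordinary degree $\leqslant-1$, so this is clear for it when $\varepsilon$ is small.

A constant invariant subbundle is given by a subspace $F$ preserved by all $\ad e_a^*$. Let $\pi_F$ be the orthogonal projection onto $F$. For a sum $F'$ of eigenspaces of $\ad\tau_j$ we have $\dim(F\cap F')\leqslant\tr(\pi_F\pi_{F'})$, with equality only if the two projections commute. Hence
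\[\varepsilon^{-1}\deg F\leqslant\sum_j\tr(\pi_F\ad\tau_j)=\tr(\pi_F\ad\mu)=-\sum_a\|\pi_F(\ad e_a^*)(1-\pi_F)\|^2\leqslant0.\]
Equality would make $F$ invariant under all $\tau_j$, $e_a$ and $e_a^*$, hence an ideal.

So the adjoint Higgs bundle is stable, and therefore so is $(\bE,\Phi)$. This persists, as does \eqref{eq:split}, when we slightly move the weights and keep the flags. We may thus assume that $h$ is generic of finite order.

\emph{Compactness.} The map $\delta\colon\HH^0(\g_{-1})\to\HH^0(\g_{-2}(S))$ is injective, because a stable Higgs bundle has no non-zero nilpotent endomorphism. Both spaces have dimension $\nu$, so $\delta$ is bijective. By \eqref{eq:twist} and \eqref{eq:split}, neither $\g_2$ nor $\g_1\otimes\KK$ has sections, and the map $\HH^1(\g_2)\to\HH^1(\g_1\otimes\KK)$ induced by $\ad\Phi$ is dual to $\delta$. So the complex $\g_2\to\g_1\otimes\KK$ is acyclic.

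This complex is the quotient of $\h\to\m\otimes\KK$ by the subcomplex $\operatorname{Lie}Q\to\g_{-1}\otimes\KK$, which governs deformations of $Q$-bundles with a Higgs field in $\g_{-1}$. The two deformation problems therefore have the same smooth Kuranishi space. Thus all Higgs fields near $(\bE,\Phi)$ are nilpotent. The Hitchin map is holomorphic on the orbifold $\MM(h)$, so it vanishes on the whole component of $(\bE,\Phi)$. This component is compact by Proposition~\ref{prop:standard}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:higgs}(2)}

For a long root $\beta$, normalize the root vector $e(\beta)$ by $[e(\beta),e(\beta)^*]=\beta$.

\paragraph{Hermitian groups.} Take the grading with $\g_2=0$. Let $e_1=e(\gamma)$, where $\gamma$ is the highest root, and let the other $e_a$ be zero. Then $\mu=\gamma$ is non-negative on $\Delta_1$, and Proposition~\ref{prop:criterion} applies for every $S\geqslant1$.

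\paragraph{Orthogonal groups.} Let $G=\SO_0(2r,q)$ with $r\geqslant2$ and $q\geqslant3$. Use coordinates $w_1,\dots,w_r$ for $\SO(2r)$ and $\lfloor q/2\rfloor$ coordinates $y$ for $\SO(q)$. Take the grading in which $\Delta_2=\{w_i+w_j\}_{i<j}$, and $\Delta_1$ consists of the $w_i\pm y$, together with the $w_i$ if $q$ is odd. Within each $e_a$ below, no two roots differ by a root, so $\mu$ has no cross terms.

Suppose $q\geqslant2S(r-1)$. Choose distinct coordinates $y_{i,a}$ for $i<r$ and $a\leqslant S$. Choose reals $t_1>\dots>t_r=0$ with $t_i>St_{i+1}$, and put
\[e_a=\sum_{i<r}\sqrt{t_i}\;e(w_i-y_{i,a}).\]
Then $w_i(\mu)=St_i$ and $y_{i,a}(\mu)=-t_i$. The roots of $\Delta_1$ which are negative on $\mu$ are the $w_j+y_{i,a}$ with $j>i$. There are $S\binom r2=S\dim\g_2$ of them.

Suppose $S=2$ and $q\geqslant2(r-1)$. Put
\[e_1=\sum_{i<r}\sqrt{r-i}\;e(w_i-y_i),\qquad e_2=\sum_{i<r}\sqrt i\;e(w_{i+1}-y_i).\]
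Then $w_j(\mu)=r-1$ and $y_i(\mu)=-r$. The negative roots are the $w_j+y_i$ with $i<r$, and there are $r(r-1)=2\dim\g_2$ of them.

In both cases $\mu\geqslant0$ on $\Delta_2$. So Proposition~\ref{prop:criterion} covers the range $4\leqslant s\leqslant s(G)$.

\paragraph{The algebras $\mathfrak f_{4(4)}$, $\mathfrak e_{6(2)}$, $\mathfrak e_{7(-5)}$, $\mathfrak e_{8(-24)}$.} Take the grading with $\Delta_2=\{\gamma\}$. If $s\leqslant s(G)$, the long roots contain a system of type $A_{S+1}$. After conjugation we may assume that it contains $\gamma$. Write $\gamma=\epsilon_0-\epsilon_{S+1}$, and put $\beta_a=\epsilon_0-\epsilon_a\in\Delta_1$ and $e_a=e(\beta_a)$.

Then $\mu=\sum\beta_a$ and $\gamma(\mu)=S$. The $S$ roots $\gamma-\beta_a$ take the value $-1$ on $\mu$. Every other root of $\Delta_1$ has non-negative product with each $\beta_a$. So Proposition~\ref{prop:criterion} applies.

\paragraph{Three punctures.} Let $\sigma\in T$ induce the Cartan involution. Choose $h_1,h_2\in T$ of finite order and close to $\sigma$, so that $h=(h_1,h_2,(h_1h_2)^{-1})$ is regular. Then $\X_h\neq\varnothing$.

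All weights of $\m$ at $x_1$ and $x_2$ are close to $\frac12$. Say they exceed $\frac12-\frac1{2\dim\g}$. For $k\leqslant\dim\g$, the invariant $\tr(\ad\Phi)^k$ is a section of $\OO(k)$. Its orders of vanishing at $x_1$ and $x_2$ add up to more than $k-1$, and it also vanishes at $x_3$. So it is zero, and the whole of $\MM(h)$ is compact.\qed

\section{Compact components in the relative character variety}\label{sec:rep}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\X_h$ has a compact component for some strictly elliptic $h$, and let $\Omega$ be given by Lemma~\ref{lem:open}. Zariski dense representations are dense in $\Omega$, and $\pi$ is open at each of them. This has two consequences.

First, there is a non-empty open set $W\subset T^s$ such that, for each $h'\in W$, a compact component of $\X_{h'}$ lies in $\Omega$ and contains a Zariski dense representation. Second, the points of $\Omega$ whose type is generic of finite order are dense in $\Omega$.

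So $s\leqslant s(G)$, by Theorem~\ref{thm:higgs}(1) if $s\geqslant4$ and trivially if $s=3$. Conversely, if $s\leqslant s(G)$, Theorem~\ref{thm:higgs}(2) provides a compact component for a regular, hence strictly elliptic, tuple. It remains to prove the three properties for the components in $\Omega$.

(1) Peripheral curves are elliptic. Any other essential simple closed curve $c$ cuts the sphere into two pieces with non-abelian free fundamental groups $\Gamma'$ and $\Gamma''$. By continuity it suffices to treat the $[\rho]\in\Omega$ which are Zariski dense on both pieces.

Suppose $\rho(c)$ has a non-trivial hyperbolic part $\exp Y$. Conjugating $\rho|_{\Gamma''}$ by $a_t=\exp(tY)$ gives a path in the compact component of $[\rho]$. Hence
\[t\longmapsto\tr\big(B'\Ad(a_t)B''\Ad(a_t)^{-1}\big)\]
is bounded for all $B'\in\Ad\rho(\Gamma')$ and $B''\in\Ad\rho(\Gamma'')$. By Burnside's theorem each of these groups spans $\operatorname{End}(\g)$. So conjugation by $\Ad(a_t)$ is bounded on $\operatorname{End}(\g)$, which is false.

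(2) If $h_1$ has infinite order, the closure of the image of $\rho$ has positive dimension. When $\rho$ is Zariski dense, the Lie algebra of this closure is an ideal, so the closure is $G$.

(3) Fix the complex structure and let $[\rho]\in\Omega$. By Theorem~\ref{thm:higgs}(1), $\rho$ is a limit of representations $\rho_n$ given by systems of Hodge bundles, and we may assume that the grading does not depend on $n$. Each $\rho_n$ admits an equivariant horizontal holomorphic map $f_n$ to the flag domain $G/(H\cap G_0)$ \cite{Sim}.

By the Schwarz lemma of Griffiths and Schmid \cite{GS}, the $f_n$ are uniformly Lipschitz for the Poincar\'e metric. Hence $\rho_n(c_1)$ moves the image under $f_n$ of a fixed base point by a bounded amount. The displacement functions of the $\rho_n(c_1)$ on $G/H$ are convex and converge to that of $\rho(c_1)$, which is proper by strict ellipticity. So these images stay bounded. By Arzel\`a--Ascoli, a subsequence of $(f_n)$ converges to a $\rho$-equivariant horizontal holomorphic map.
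\end{proof}

\end{document}
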